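\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand*\Z{\mathbb Z}
\newcommand*\Q{\mathbb Q}
\newcommand*\C{\mathbb C}
\newcommand*\PP{\mathbb P}
\newcommand*\cP{\mathcal P}
\newcommand*\hh{\hat h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PrePer}{PrePer}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Small Heights in Dynatomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP$ be the field generated by the periodic points of all polynomials $x^2+c$ with $c\in\Z$. We prove a dynamical analogue of Habegger's theorem on torsion fields of elliptic curves: on $\cP$, the Weil height and the canonical height of each $x^2+c$ are either zero or at least an explicit positive constant. More generally, we treat lifts of Frobenius on projective space over infinite base fields of finite local degree. For numbers of degree $D$ over the resulting field we obtain the lower bound $D^{-1-o(1)}$ for the Weil height and a polynomial lower bound for canonical heights. The statement on the Weil height becomes false if periodic points are replaced by preperiodic points.
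\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an endomorphism of $\PP^N$ of degree at least two over a number field $K$, let $\hh_f$ be its canonical height and let $h$ be the absolute logarithmic Weil height. The \emph{dynatomic field} $K(\Per f)$ is generated by all periodic points of $f$. A field has the \emph{Bogomolov property} for a height if the positive values of that height on the field are bounded away from zero.

For the multiplicative group and for elliptic curves, the fields generated by points of height zero are known to have this property in many cases. Amoroso and Dvornicich \cite{AD} proved it for the field of all roots of unity. Habegger \cite{Hab} proved it for $\Q(E_{\mathrm{tor}})$, where $E$ is an elliptic curve over $\Q$, both for the Weil height and for the N\'eron--Tate height. Frey \cite{Frey} extended the result on the Weil height to base fields with uniformly bounded local degrees.

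In dynamics, Ferraguti and Pagano \cite{FP} recently showed that $K^{\mathrm{ab}}$ has the Bogomolov property for the canonical height of every rational map. They also showed that $K^{\mathrm{ab}}$ contains only finitely many periodic points of a map that does not come from an algebraic group. So their theorem does not reach the dynatomic field of such a map. The question whether $K(\Per f)$ has the Bogomolov property, for $h$ and for $\hh_f$, is the dynamical counterpart of Habegger's theorem. We answer it for $f_c(x)=x^2+c$ with $c\in\Z$, even if all $c$ are taken together.

\begin{theorem}\label{thm:explicit}
Let $\cP$ be the field generated over $\Q$ by the periodic points of all $f_c$ with $c\in\Z$, and let $\alpha\in\cP$. If $\alpha$ is neither zero nor a root of unity, then
\[
h(\alpha)\ge\frac{\log2}{10}.
\]
If $c\in\Z$ and $\alpha$ is not preperiodic for $f_c$, then
\[
\hh_{f_c}(\alpha)\ge\frac{\log 2}{20\,(1+\sqrt{|c|})}.
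\]
\end{theorem}

We can allow other maps, higher dimension and infinite base fields. We can also bound heights in finite extensions of the dynatomic field in terms of the degree. For the definition of a Frobenius lift see Section \ref{sec:def}.

\begin{theorem}\label{thm:main}
Let $v$ be a finite place of a number field $K$ and let $q>1$ be a power of its residue characteristic. Let $L/K$ be a (possibly infinite) Galois extension with finite local degree at $v$. Let $\Omega$ be generated over $L$ by the periodic points of all Frobenius lifts at $v$ of degree $q$, in all dimensions.
\begin{enumerate}
\item[(i)] There is $C>0$ such that every algebraic number $\alpha$ that is neither zero nor a root of unity satisfies
\[
h(\alpha)\ge\frac1D\exp\bigl(-C\sqrt{\log 2D}\bigr),\qquad D=[\Omega(\alpha):\Omega].
\]
\item[(ii)] Let $g:\PP^N\to\PP^N$ be of Frobenius type at $v$. Then $\hh_g$ is bounded from below by a positive constant on the non-preperiodic points of $\PP^N(\Omega)$.
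\item[(iii)] Let $g:\PP^1\to\PP^1$ be of Frobenius type at $v$. There is $C_g>0$ such that every non-preperiodic $\alpha\in\PP^1(\overline K)$ satisfies
\[
\hh_g(\alpha)\ge(2D)^{-C_g},\qquad D=[\Omega(\alpha):\Omega].
\]
\end{enumerate}
The constants depend on $L$ only through its local degree at $v$.
\end{theorem}

The exponent $1$ of $D$ in (i) is optimal, as the numbers $2^{1/n}$ show. For the Weil height, Theorem \ref{thm:main} covers every quadratic polynomial outside one explicit set of parameters.

\begin{theorem}\label{thm:quadratic}
Let $c$ be an algebraic number. Suppose that $4c$ is either not an algebraic integer or not coprime to $2$. Let $L/\Q$ be a Galois extension with finite local degree at every prime. Then the conclusion of Theorem \ref{thm:main}\,(i) holds for $\Omega=L(c,\Per f_c)$. In particular this field has the Bogomolov property for $h$.
\end{theorem}

Torsion points correspond to preperiodic points, so one might expect to be able to adjoin these too. For the Weil height this is impossible, already for $x^2-1$; see Proposition \ref{prop:basilica}. We do not decide whether $K(\PrePer f)$ has the Bogomolov property for $\hh_f$. Nor do we settle the question on $K(\Per f)$ for arbitrary $f$, or for the parameters excluded in Theorem \ref{thm:quadratic}.

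The proofs rest on the fact that a Frobenius element at $v$ permutes the periodic points in the same way as $f$ does. This local fact is familiar from work on the dynamical Manin--Mumford problem by Medvedev and Scanlon \cite{MS} and Xie \cite{Xie}. Since $f$ commutes with the whole Galois group, it makes the Frobenius central. Thus $v$ plays the role of the supersingular prime in \cite{Hab}. To allow the base field $L$ we pass to a power of the Frobenius, as in \cite{Frey}.

Once centrality is known, the qualitative Bogomolov property for $h$ also follows from the criterion of Amoroso, David and Zannier \cite[Theorem 1.5]{ADZ}. That criterion does not treat canonical heights or the dependence on $D$. For these we use the contraction of $p$-adic distances by a Frobenius lift, which for the power map is the acceleration argument of \cite{ADZ}. We apply it to minimal polynomials and compare resultants, in the tradition of Dobrowolski \cite{Dob} and Cantor and Straus \cite{CS}. Congruences between the minimal polynomials along an orbit were also used by Habegger and Schmidt \cite{HS} for certain postcritically finite polynomials.

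\section{Frobenius lifts and heights}\label{sec:def}

For the rest of the paper $K$ is a number field, $v$ is a place of $K$ above a prime $p$, and $\pi\in K$ is a uniformizer at $v$.

\begin{definition}
An endomorphism $f$ of $\PP^N$ over $K$ is a \emph{Frobenius lift} at $v$ if its degree $q>1$ is a power of $p$ and it is given by forms $F_0,\dots,F_N$ with $v$-integral coefficients such that
\[
F_i\equiv X_i^q\pmod\pi\qquad(0\le i\le N).
\]
It is of \emph{Frobenius type} at $v$ if one of its iterates is a Frobenius lift at $v$.
\end{definition}

Iterates of a Frobenius lift are Frobenius lifts. Passing to an iterate changes neither the periodic points nor the canonical height.

\begin{example}\label{ex:quadratic}
For $c\in\Z$ the second iterate $f_c^2(x)=x^4+2cx^2+c^2+c$ is a Frobenius lift at $2$ of degree $4$. The map $x\mapsto x^q$ is a Frobenius lift with canonical height $h$.
\end{example}

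For a place $w$ of a number field $M$, let $|\cdot|_w$ extend one of the usual absolute values of $\Q$ and put $n_w=[M_w:\Q_w]/[M:\Q]$. We use the maximum norm $\|\cdot\|_w$ on vectors, and the chordal distance
\[
\delta_w(x,y)=\frac{\max_{i,j}|x_iy_j-x_jy_i|_w}{\|x\|_w\,\|y\|_w}
\]
on projective space. At finite places it is an ultrametric bounded by $1$. At infinite places it is bounded by $2$. Let $M\supset K$ and let $x\ne y$ be in $\PP^N(M)$. The product formula, applied to a non-zero minor $x_iy_j-x_jy_i$, gives
\begin{equation}\label{eq:liouville}
-\sum_{w\mid v}n_w\log\delta_w(x,y)\le h(x)+h(y)+\log2 .
\end{equation}

We recall that $\hh_g-h$ is bounded, that $\hh_g\circ g=(\deg g)\hh_g$, that $\hh_g$ is invariant under $\Gal(\overline K/K)$, and that $\hh_g$ vanishes exactly at the preperiodic points \cite{CaS}. In dimension one we need a version of \eqref{eq:liouville} for many points.

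\begin{lemma}\label{lem:baker}
Let $g:\PP^1\to\PP^1$ be a Frobenius lift at $v$. There is $C_0>0$, depending only on $g$, with the following property. If $M\supset K$ is a number field and $S\subset\PP^1(M)$ has $n\ge2$ elements, then
\[
-\sum_{w\mid v}n_w\sum_{\substack{x,y\in S\\x\ne y}}\log\delta_w(x,y)\le 2n\sum_{x\in S}\hh_g(x)+C_0\,n\log n .
\]
\end{lemma}

\begin{proof}
Let $G_w$ be the Arakelov--Green function of $g$ at $w$. By \cite[Chapter 10]{BR} we have $\sum_wn_wG_w(x,y)=\hh_g(x)+\hh_g(y)$ for $x\neq y$. Moreover $G_w=-\log\delta_w\ge0$ at every finite place of good reduction, in particular above $v$.

There remain finitely many places $u$ of $K$. For each of them, Baker \cite[Theorem 1.1]{Bak} gives a constant $C_u$ such that $\sum_{x\ne y}G_u(x,y)\ge-C_un\log n$ for any $n$ distinct points of $\PP^1(\C_u)$. We sum over all places and all pairs.
\end{proof}

\section{Local preliminaries}

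In this section we embed $K$ into $\C_p$ by $v$ and drop the index of the place. We fix a real number $r$ with $|\pi|\le r<1$. In particular $|p|\le r$.

If $\delta(x,y)<1$, then $x$ and $y$ have coordinate vectors of norm one with $\|x-y\|=\delta(x,y)$. Indeed, they have the same reduction, and it suffices to scale a common coordinate of maximal absolute value to $1$.

\begin{lemma}\label{lem:contract}
Let $f$ be a Frobenius lift on $\PP^N$ and let $x,y\in\PP^N(\C_p)$. Then
\[
\delta(f(x),f(y))\le\max\{r,\delta(x,y)\}\cdot\delta(x,y).
\]
In particular, $\delta(x,y)\le r$ implies $\delta(f^k(x),f^k(y))\le r^{k+1}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We may assume $t=\delta(x,y)<1$ and choose coordinates as above. Write $F_i=X_i^q+\pi H_i$ with $H_i$ integral. The vectors $F(x)$ and $F(y)$ have norm one. The binomial theorem gives $|x_i^q-y_i^q|\le\max\{t^q,|p|t\}$, and $|\pi H_i(x)-\pi H_i(y)|\le|\pi|t$. Hence $\|F(x)-F(y)\|\le\max\{r,t\}\,t$.
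\end{proof}

\begin{lemma}\label{lem:periodic}
Two periodic points of a Frobenius lift with the same reduction are equal.
\end{lemma}

\begin{proof}
If $0<\delta(x,y)<1$, then $\delta(f^n(x),f^n(y))<\delta(x,y)$ for every $n\ge1$ by Lemma \ref{lem:contract}. This is impossible when $n$ is a common period.
\end{proof}

We identify non-zero binary forms of degree $D$, up to scalars, with points of $\PP^D$. So $\delta(P,P')$ is defined for two such forms. The norm $\|P\|$ is the Gauss norm, which is multiplicative. For $g:\PP^1\to\PP^1$ let $g_*P$ be the form of degree $D$ whose roots are the images under $g$ of the roots of $P$, counted with multiplicity.

\begin{lemma}\label{lem:sym}
If $g:\PP^1\to\PP^1$ is a Frobenius lift at $v$, then $g_*:\PP^D\to\PP^D$ is a Frobenius lift at $v$ of the same degree.
\end{lemma}

\begin{proof}
Let $g=(G_0:G_1)$ have degree $q$. For $P=\prod_{i=1}^D(z_{i,1}X-z_{i,0}Y)$ we have
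\[
g_*P=\prod_{i=1}^D\bigl(G_1(z_i)X-G_0(z_i)Y\bigr).
\]
The coefficients of the right-hand side are symmetric in the vectors $z_1,\dots,z_D$ and homogeneous of degree $q$ in each of them. By the fundamental theorem on symmetric polynomials they are forms of degree $q$ in the coefficients of $P$, with $v$-integral coefficients in $K$. This expression is unique, also over the residue field. Modulo $\pi$ the product equals $\prod(z_{i,1}^qX-z_{i,0}^qY)$, whose coefficients are the $q$-th powers of those of $P$.
\end{proof}

\begin{lemma}\label{lem:resultant}
Let $P,P'$ be forms of degree $D$ over $\C_p$ with roots $x_1,\dots,x_D$ and $y_1,\dots,y_D$. Then $\prod_{i,j}\delta(x_i,y_j)\le\delta(P,P')^D$.
\end{lemma}

\begin{proof}
We may assume $\delta(P,P')<1$. Scale the forms so that $\|P\|=\|P'\|=1$ and $\|P-P'\|=\delta(P,P')$, and represent $x_i$ by a vector of norm one. By Gauss's lemma,
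\[
\prod_j\delta(x_i,y_j)=|P'(x_i)|=|(P'-P)(x_i)|\le\delta(P,P').\qedhere
\]
\end{proof}

An iterate of $g$ may identify several roots of a minimal polynomial, and then $g_*^kP$ is a proper power. The next lemma shows that a congruence between such powers descends with little loss.

\begin{lemma}\label{lem:roots}
There is a power $m$ of $p$, depending only on $p$ and $r$, with the following property. Let $E\subset\C_p$ be a complete subfield in which $|z|<1$ implies $|z|\le r$. Let $R,R'$ be forms over $E$ of the same degree and let $\mu\ge1$ be an integer. If $\delta(R^\mu,R'^\mu)\le t\le|p^2\mu|$, then
\[
\delta(R^m,R'^m)\le t/|\mu| .
\]
\end{lemma}

\begin{proof}
If $|z-1|\le r$, then $|z^p-1|\le r|z-1|$. So we can fix a power $m$ of $p$ such that $|z-1|\le r$ implies $|z^m-1|\le|p|^2$, in any valued extension of $\Q_p$.

Scale $R$ and $R'$ to have norm one. The $\mu$-th powers of their reductions are proportional, hence so are the reductions themselves. After scaling again we have $\|R-R'\|\le r$. We work in the completion of $E(X/Y)$ for the Gauss norm and put $u=R'/R$. Then $|u-1|\le r$, so $|u^m-1|\le|p|^2$. By hypothesis there is a unit $b\in E$ with $|u^\mu-b|\le t$. Thus $|u^{m\mu}-b^m|\le t$, and in particular $|b^m-1|\le|p|^2$.

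The $p$-adic logarithm is an isometric isomorphism from the multiplicative group $|z-1|\le|p|^2$ onto the additive group $|z|\le|p|^2$. Therefore $\lambda=\mu^{-1}\log(b^m)\in E$ satisfies
\[
|\log(u^m)-\lambda|\le t/|\mu|\le|p|^2 .
\]
It follows that $|\lambda|\le|p|^2$ and $|u^m-\exp\lambda|\le t/|\mu|$. Multiplying by $R^m$ gives the claim.
\end{proof}

\section{A central Frobenius}

We now fix $L$, $q$ and $\Omega$ as in Theorem \ref{thm:main}. The extension $\Omega/K$ is Galois. Let $d$ be the local degree of $L/K$ at $v$ and put
\[
r=|\pi|_v^{1/d},\qquad a=n_v\log(1/r)>0 .
\]
For $x=(x_0:\dots:x_N)$ we write $x^{(Q)}=(x_0^Q:\dots:x_N^Q)$.

\begin{lemma}\label{lem:central}
The ramification index of $\Omega/K$ at $v$ is at most $d$. There are a power $Q>1$ of $q$ and an element $\varphi$ in the center of $\Gal(\Omega/K)$ such that
\begin{equation}\label{eq:frob}
\delta_w(\varphi(x),x^{(Q)})\le r
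\end{equation}
for all $N$, all $x\in\PP^N(\Omega)$ and all places $w$ of $\Omega$ above $v$.
\end{lemma}

\begin{proof}
Fix a place $w_0$ of $\Omega$ above $v$. An element of its inertia group maps a periodic point of a Frobenius lift $f$ to a periodic point of $f$ with the same reduction. By Lemma \ref{lem:periodic} it fixes the point. So the inertia group injects into that of $L/K$, which has order at most $d$. In particular, $|z|_{w_0}<1$ implies $|z|_{w_0}\le r$ for $z\in\Omega$.

Let $q_v$ be the cardinality of the residue field of $v$. Choose the least $s\ge1$ such that $Q=q^s$ is a power of $q_v^{\,d}$, say $Q=q_v^{\,dj}$. Let $\varphi$ be the $dj$-th power of a Frobenius element at $w_0$. It acts trivially on $L$, because the decomposition group of $L/K$ has order $d$. It induces the $Q$-th power map on the residue field, so \eqref{eq:frob} holds for $w_0$.

Let $f$ be a Frobenius lift of degree $q$ and let $x$ be periodic for $f$. Both $\varphi(x)$ and $f^s(x)$ are periodic, and both have the same reduction as $x^{(Q)}$. Lemma \ref{lem:periodic} gives
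\[
\varphi(x)=f^s(x).
\]
For $\sigma\in\Gal(\Omega/K)$ the point $\sigma(x)$ is periodic too, and $f$ is defined over $K$. Hence
\[
\varphi\sigma(x)=f^s(\sigma(x))=\sigma(f^s(x))=\sigma\varphi(x).
\]
Also $\varphi\sigma=\sigma\varphi$ on $L$. So $\varphi$ is central.

Any place $w$ above $v$ is given by $|z|_w=|\sigma(z)|_{w_0}$ for some $\sigma$. Then
\[
\delta_w(\varphi(x),x^{(Q)})=\delta_{w_0}\bigl(\varphi(\sigma x),(\sigma x)^{(Q)}\bigr)\le r.\qedhere
\]
\end{proof}

The lemma remains true with $(\varphi^j,Q^j)$ in place of $(\varphi,Q)$, for any $j\ge1$. Let $g$ be of Frobenius type. After replacing $g$ by an iterate and $\varphi$ by a power, we may therefore assume that $g$ is a Frobenius lift of degree exactly $Q$. We do so in the next two sections.

\begin{lemma}\label{lem:accelerate}
Let $g$ be a Frobenius lift of degree $Q$ on $\PP^N$. For all $x\in\PP^N(\Omega)$, all $k\ge0$ and all $w\mid v$ we have
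\[
\delta_w\bigl(g^{k+1}(x),g^k(\varphi(x))\bigr)\le r^{k+1}.
\]
\end{lemma}

\begin{proof}
We have $\delta_w(g(x),x^{(Q)})\le|\pi|_v\le r$. Together with \eqref{eq:frob} this proves the case $k=0$. The general case follows from Lemma \ref{lem:contract}.
\end{proof}

\section{Points of the dynatomic field}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
Let $x\in\PP^N(\Omega)$ be non-preperiodic and let $B=\sup|h-\hh_g|$. The points $g^{k+1}(x)$ and $g^k(\varphi(x))$ have canonical heights $Q^{k+1}\hh_g(x)$ and $Q^k\hh_g(x)$, so they are distinct. By \eqref{eq:liouville} and Lemma \ref{lem:accelerate},
\[
a(k+1)\le(Q+1)Q^k\,\hh_g(x)+2B+\log2 .
\]
Choose the least $k\geq0$ with $a(k+1)\ge2B+\log2+1$. It does not depend on $x$, and $\hh_g(x)\ge(Q+1)^{-1}Q^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $K=L=\Q$, $v=2$ and $q=4$. Then $\cP\subset\Omega$ by Example \ref{ex:quadratic}, and the proof of Lemma \ref{lem:central} gives $Q=4$ and $r=\frac12$.

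The polynomial $f_c$ is the composition of the Frobenius lift $x\mapsto x^2$ with an integral translation, which is an isometry for $\delta_w$. So it satisfies the conclusion of Lemma \ref{lem:contract}. As $\delta_w(f_c^2(\alpha),\varphi(\alpha))\le\frac12$, we obtain
\begin{equation}\label{eq:two}
\delta_w\bigl(f_c^{k+2}(\alpha),f_c^k(\varphi(\alpha))\bigr)\le2^{-k-1}\qquad(k\ge0,\ w\mid2).
\end{equation}

Suppose that $h(\alpha)>0$. We use \eqref{eq:two} with $c=0$ and $k=1$. The numbers $\alpha^8$ and $\varphi(\alpha)^2$ have different heights, so \eqref{eq:liouville} gives $\log4\le10\,h(\alpha)+\log2$. This is the first bound.

Now suppose that $\hh_{f_c}(\alpha)>0$ and put $\rho=1+\sqrt{|c|}$. We have $\hh_{f_c}=\sum_wn_w\lambda_w$ with the escape rates
\[
\lambda_w(z)=\lim_{n\to\infty}2^{-n}\log^+|f_c^n(z)|_w .
\]
At finite places $\lambda_w(z)=\log^+|z|_w$. At infinite places $\lambda_w$ is the Green function of the filled Julia set. This set lies in the disc $|z|\le\rho$, so $\lambda_w(z)\ge\log^+(|z|_w/\rho)$.

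Let $y=f_c^{k+2}(\alpha)$ and $z=f_c^k(\varphi(\alpha))$. They have different canonical heights, so $y\neq z$. The quantity
\[
\log|y-z|_w-\lambda_w(y)-\lambda_w(z)
\]
is at most $\log(2\rho)$ at infinite places and at most $0$ at finite places. By \eqref{eq:two} it is at most $-(k+1)\log2$ at places above $2$. The product formula gives
\[
(k+1)\log2\le5\cdot2^k\,\hh_{f_c}(\alpha)+\log(2\rho).
\]
We choose $k$ with $2\rho\le2^k<4\rho$ and get $\log2\le20\rho\,\hh_{f_c}(\alpha)$.
\end{proof}

\section{Points of higher degree}

Let $g:\PP^1\to\PP^1$ be a Frobenius lift of degree $Q$. Let $\alpha\in\PP^1(\overline K)$ be non-preperiodic of degree $D$ over $\Omega$, and let $P\in\PP^D(\Omega)$ be the irreducible form over $\Omega$ that vanishes at $\alpha$. Put
\[
P_i=\varphi^{-i}(g_*^iP)\qquad(i\ge0).
\]
The roots of $P_i$ are conjugates of $g^i(\alpha)$ over $K$. They have canonical height $Q^i\hh_g(\alpha)$, so different $P_i$ have no common root.

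The map $g_*$ is defined over $K$ and hence commutes with $\varphi$. By Lemma \ref{lem:sym} we may apply Lemma \ref{lem:accelerate} to $g_*$ and the point $\varphi^{-i-1}(P)$. This gives $\delta_w(P_{i+1},P_i)\le r^{i+1}$, and so
\begin{equation}\label{eq:chain}
\delta_w(P_i,P_j)\le r^{i+1}\qquad(0\le i<j,\ w\mid v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
We take $g(x)=x^Q$, so that $\hh_g=h$.

Suppose first that $\Omega(\alpha^n)=\Omega(\alpha)$ for all $n\ge1$. Then every $P_i$ has $D$ distinct roots. For $k\ge2$ let $S$ be the set of roots of $P_0\cdots P_{k-1}$. It has $kD$ elements. By \eqref{eq:chain} and Lemma \ref{lem:resultant}, the left-hand side in Lemma \ref{lem:baker} is at least
\[
2aD\sum_{0\le i<j<k}(i+1)=\frac{aD(k^3-k)}3 .
\]
The right-hand side is at most $2kD^2Q^kh(\alpha)+C_0kD\log(kD)$. After dividing by $kD$ we have
\[
\frac{a(k^2-1)}3-C_0\log(kD)\le2Q^kD\,h(\alpha).
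\]
There is $C_1$, depending only on $a$ and $C_0$, such that $k=\lceil C_1\sqrt{\log2D}\rceil$ is at least $2$ and makes the left-hand side at least $2$ for all $D\ge1$. For this $k$ and a suitable $C$ we get
\begin{equation}\label{eq:lehmer}
D\,h(\alpha)\ge Q^{-k}\ge\exp\bigl(-C\sqrt{\log2D}\bigr).
\end{equation}

We prove \eqref{eq:lehmer} in general, with the same $C$, by induction on $D$. This reduction is the one used by Rausch \cite{Rau}. Suppose that $s=[\Omega(\alpha):\Omega(\alpha^n)]>1$ for some $n$. All conjugates of $\alpha$ over $\Omega(\alpha^n)$ differ from $\alpha$ by roots of unity. So the norm $\beta$ of $\alpha$ to $\Omega(\alpha^n)$ is $\alpha^s$ times a root of unity. It has height $s\,h(\alpha)>0$ and degree $D'\le D/s$ over $\Omega$. By induction,
\[
D\,h(\alpha)\ge D'h(\beta)\ge\exp\bigl(-C\sqrt{\log2D'}\bigr)\ge\exp\bigl(-C\sqrt{\log2D}\bigr).\qedhere
\]
\end{proof}

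For a general map $g$ there is no norm with which to remove a drop of the degree along the orbit. We use Lemma \ref{lem:roots} instead.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(iii)]
Let $k$ be an integer with
\begin{equation}\label{eq:klarge}
r^{k+1}\le p^{-2}D^{-1}.
\end{equation}
Let $D'$ be the degree of $g^k(\alpha)$ over $\Omega$ and put $\mu=D/D'$. Then $P_k=R^\mu$ for an irreducible form $R$ over $\Omega$ of degree $D'$, and $P_{k+1}=R'^\mu$ with $R'=\varphi^{-1}(g_*R)$. The roots of $R$ are simple. Those of $R'$ have multiplicity at most $\deg g=Q$.

Let $w\mid v$. By Lemma \ref{lem:central}, the completion of $\Omega$ at $w$ satisfies the hypothesis of Lemma \ref{lem:roots}. We have $|\mu|_w\ge1/D$. So \eqref{eq:chain}, \eqref{eq:klarge} and Lemma \ref{lem:roots} give
\[
\delta_w(R^m,R'^m)\le D\,r^{k+1}.
\]
We apply Lemma \ref{lem:resultant} to these two forms of degree $mD'$. A pair of roots is counted at most $m^2Q$ times there. Hence
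\[
-\sum_{R(x)=0}\ \sum_{R'(y)=0}\log\delta_w(x,y)\ge\frac{D'}{mQ}\bigl((k+1)\log(1/r)-\log D\bigr),
\]
where the sums run over distinct roots.

Let $S$ be the set of roots of $RR'$. It has between $2$ and $2D'$ elements, each of canonical height at most $Q^{k+1}\hh_g(\alpha)$. We insert the last estimate into Lemma \ref{lem:baker}, use $n_v\le1$ and divide by $2D'$. This gives
\[
\frac{a(k+1)-\log D}{mQ}-C_0\log(2D)\le4D\,Q^{k+1}\,\hh_g(\alpha).
\]
Take $k=\lceil C_2\log2D\rceil$. If $C_2$ is large in terms of $p,r,a,m,Q$ and $C_0$, then \eqref{eq:klarge} holds and the left-hand side is at least $4$, for all $D\ge1$. We conclude that $\hh_g(\alpha)\ge D^{-1}Q^{-k-1}\ge(2D)^{-C_g}$ for a suitable $C_g$.
\end{proof}

\section{Quadratic polynomials}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
The bound in Theorem \ref{thm:main}\,(i) decreases with $D$, so it passes from a field to its subfields. It is therefore enough to embed $L(c,\Per f_c)$ into a field of the type considered there.

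Let $\lambda$ be a root of $\lambda^2-2\lambda+4c=0$ and put $K=\Q(\lambda)$. A translation by $\lambda/2$ conjugates $f_c$ over $K$ to $f(y)=y^2+\lambda y$. If $\lambda$ were an algebraic integer coprime to $2$, then so would be $4c=\lambda(2-\lambda)$. Hence one of the following two cases occurs.

Suppose that $|\lambda|_v<1$ for a place $v$ of $K$ above $2$. Then $f$ is a Frobenius lift at $v$. We apply Theorem \ref{thm:main} with $q=2$ and the base field $LK$.

Suppose that $|\lambda|_v>1$ for a finite place $v$ of $K$. The substitution $y=-\lambda z$ conjugates $f$ to $F(z)=\lambda z(1-z)$. Points with $|z|_v>1$ escape to infinity. So a finite periodic point satisfies $|z(1-z)|_v\le|\lambda|_v^{-1}<1$ and reduces to $0$ or to $1$. On each of these two residue discs $F$ multiplies distances by $|\lambda|_v$, because
\[
F(z)-F(z')=\lambda(z-z')(1-z-z').
\]
Thus a periodic point is determined by the sequence of residue discs that its orbit visits. The decomposition group at $v$ preserves this sequence and therefore fixes all periodic points. So $v$ splits completely in $K(\Per f)$. We apply Theorem \ref{thm:main} with the base field $LK(\Per f)$, which is Galois over $K$ and has finite local degree at $v$.
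\end{proof}

Finally we show that the first bound of Theorem \ref{thm:explicit} does not extend to preperiodic points. The multiplicative relation that we use underlies the study of $x^2-1$ in \cite{ABCCF}.

\begin{proposition}\label{prop:basilica}
The field generated over $\Q$ by the preperiodic points of $x^2-1$ contains elements of arbitrarily small positive Weil height.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the multiplicative group generated by the finite non-zero preperiodic points of $f=f_{-1}$. It contains $-1$. Let $y$ be one of the generators. The roots of $f^2(x)-y=x^4-2x^2-y$ are non-zero preperiodic points $\pm u,\pm u'$, and $(uu')^2=-y$. So every element of $\Gamma$ is, up to sign, a square in $\Gamma$.

The point $\sqrt2$ is preperiodic, since $\sqrt2\mapsto1\mapsto0\mapsto-1\mapsto0$. Hence $\Gamma$ contains an element of height $2^{-n}\log 2$ for every $n\ge1$.
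\end{proof}

\begin{thebibliography}{ABCCF22}

\bibitem[ABCCF22]{ABCCF}
F.~Ahmad, R.~L. Benedetto, J.~Cain, G.~Carroll, and L.~Fang.
\newblock The arithmetic basilica: a quadratic PCF arboreal Galois group.
\newblock {\em J. Number Theory}, 238:842--868, 2022.

\bibitem[AD00]{AD}
F.~Amoroso and R.~Dvornicich.
\newblock A lower bound for the height in abelian extensions.
\newblock {\em J. Number Theory}, 80(2):260--272, 2000.

\bibitem[ADZ14]{ADZ}
F.~Amoroso, S.~David, and U.~Zannier.
\newblock On fields with Property (B).
\newblock {\em Proc. Amer. Math. Soc.}, 142(6):1893--1910, 2014.

\bibitem[Bak06]{Bak}
M.~Baker.
\newblock A lower bound for average values of dynamical Green's functions.
\newblock {\em Math. Res. Lett.}, 13(2):245--257, 2006.

\bibitem[BR10]{BR}
M.~Baker and R.~Rumely.
\newblock {\em Potential theory and dynamics on the Berkovich projective line}, volume 159 of {\em Mathematical Surveys and Monographs}.
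\newblock American Mathematical Society, 2010.

\bibitem[CaS93]{CaS}
G.~S. Call and J.~H. Silverman.
\newblock Canonical heights on varieties with morphisms.
\newblock {\em Compositio Math.}, 89(2):163--205, 1993.

\bibitem[CS82]{CS}
D.~C. Cantor and E.~G. Straus.
\newblock On a conjecture of D. H. Lehmer.
\newblock {\em Acta Arith.}, 42(1):97--100, 1982.

\bibitem[Dob79]{Dob}
E.~Dobrowolski.
\newblock On a question of Lehmer and the number of irreducible factors of a polynomial.
\newblock {\em Acta Arith.}, 34(4):391--401, 1979.

\bibitem[FP26]{FP}
A.~Ferraguti and C.~Pagano.
\newblock $K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights.
\newblock arXiv:2609.24938, 2026.

\bibitem[Fre18]{Frey}
L.~Frey.
\newblock Small heights in large non-abelian extensions.
\newblock arXiv preprint, October 2018.

\bibitem[Hab13]{Hab}
P.~Habegger.
\newblock Small height and infinite nonabelian extensions.
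\newblock {\em Duke Math. J.}, 162(11):2027--2076, 2013.

\bibitem[HS24]{HS}
P.~Habegger and H.~Schmidt.
\newblock Lower bounds for the canonical height of a unicritical polynomial and capacity.
\newblock {\em Forum Math. Sigma}, 12, 2024.

\bibitem[MS14]{MS}
A.~Medvedev and T.~Scanlon.
\newblock Invariant varieties for polynomial dynamical systems.
\newblock {\em Ann. of Math. (2)}, 179(1):81--177, 2014.

\bibitem[Rau85]{Rau}
U.~Rausch.
\newblock On a theorem of Dobrowolski about the product of conjugate numbers.
\newblock {\em Colloq. Math.}, 50(1):137--142, 1985.

\bibitem[Xie18]{Xie}
J.~Xie.
\newblock Algebraic dynamics of the lifts of Frobenius.
\newblock {\em Algebra Number Theory}, 12(7):1715--1748, 2018.

\end{thebibliography}
\end{document}
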